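\documentclass[12pt]{article}
\title{A short proof of the Hilbert--Schmidt commutator theorem for zero
  trace matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}

\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\maketitle

\begin{abstract}
  Angel and Schechtman proved that every complex $m\times m$ matrix $A$ of
  trace zero is a commutator $[B,C]$ with $B$ normal and
  $\|B\|^2\|C\|_2^2\le(\log m+O(1))\|A\|_2^2$, and that some $A$ requires a
  factor of $\frac14\log m-O(1)$. We give a short proof of their theorem.
  The lower bound comes from a single weighted sum of the diagonal entries
  of the equation $A=BC-CB$, and is improved to $\frac12(\log m-5)$.
\end{abstract}

\section{Introduction}

The complex $m\times m$ matrices of the form $[B,C]=BC-CB$ are exactly those
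of trace zero. Write $\|\cdot\|$ for the operator norm on $\ell_2^m$ and
$\|\cdot\|_2$ for the Hilbert--Schmidt norm. If $A=[B,C]$ then
$\|A\|\le2\|B\|\|C\|$ and $\|A\|_2\le2\|B\|\|C\|_2$. How nearly can these
inequalities be reversed by a good choice of $B$ and $C$?

For the first inequality the question was studied by Johnson, Ozawa and
Schechtman \cite{jos}, and the recent preprints \cite{swz,tr} show that only
a constant factor is lost. For the second, Angel and Schechtman \cite{as}
showed that the loss is of order $\sqrt{\log m}$. We prove their theorem in
the following form. (For $m=1$ there is nothing to prove.)

\begin{thm}\label{thm:1}
  Let $m\ge2$. Every $m\times m$ matrix $A$ of trace zero can be written as
  $A=[B,C]$ with $B$ normal and
  \[
  \|B\|^2\|C\|_2^2\le(\log m+c)\|A\|_2^2,
  \]
  where $c$ is an absolute constant. On the other hand, there is an
  $m\times m$ matrix $A\ne0$ of trace zero all of whose representations
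  $A=[B,C]$ satisfy
  \[
  \|B\|^2\|C\|_2^2\ge\tfrac12(\log m-5)\|A\|_2^2 .
  \]
\end{thm}

Theorem 1 of \cite{as}, once squared, has $\frac14(\log m+c')$ in the lower
bound, so it is contained in this statement. (The abstract of \cite{as}
displays the leading coefficient $1$. That coefficient is not proved there,
nor here.)

The upper bound is proved in Section~\ref{sec:upper}. We keep the random
construction of \cite{as}, and replace its integral estimate by a comparison
with the shortest lattice vectors.

The main simplification is in the lower bound, proved in
Section~\ref{sec:lower}. We use the same matrix $A$ as \cite{as}, and the
same chain of subspaces, which is due to Brown \cite{br} (see also
\cite{dfww} and, for a recent account, \cite{lz}). The argument of \cite{as}
then shows that the chain exhausts the space, writes the equation in block
form, derives a trace norm inequality at each step of the chain, converts
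each of these into a Hilbert--Schmidt inequality using the ranks of the
blocks, and estimates the resulting sum. We replace all of this by the
scalar identity \eqref{eq:id} and the inequality $2st\le s^2+t^2$. The
weights in that identity are borrowed from potential theory: they form the
logarithmic test function commonly used to prove the recurrence of
$\mathbb Z^2$. In this analogy the argument of \cite{as} is the cutset method
of Nash-Williams. See \cite[Chapter 2]{lp} for this background, which the
proof does not use.

\section{The upper bound}\label{sec:upper}

We work in an orthonormal basis in which $A$ has zero diagonal \cite{fi}.
(By the Toeplitz--Hausdorff theorem the set
$\{\langle Av,v\rangle:\|v\|=1\}$ is convex, so it contains $\Tr(A)/m=0$.
Take a corresponding $v$ as the first basis vector, and apply induction to
the compression of $A$ to $v^\perp$.)

List the Gaussian integers as $z_1=0,z_2,z_3,\dots$ in order of
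non-decreasing modulus. The unit squares centered at $z_1,\dots,z_k$ have
total area $k$, cover $\{|z|\le|z_k|-1\}$ and lie in $\{|z|\le|z_k|+1\}$.
Hence $|z_k|=\sqrt{k/\pi}+O(1)$, and so $|z_k|^{-2}=\pi/k+O(k^{-3/2})$ for
$k\ge2$.

Let $\beta_1,\dots,\beta_m$ be the points $z_1,\dots,z_m$ in a uniformly
random order. Put $B=\mathrm{diag}(\beta_1,\dots,\beta_m)$, and define $C$
by $c_{ii}=0$ and $c_{ij}=a_{ij}/(\beta_i-\beta_j)$ for $i\ne j$. Then $B$ is
normal, $\|B\|=|z_m|$ and $[B,C]=A$. For $i\ne j$, conditionally on
$\beta_i$, the difference $\beta_i-\beta_j$ is uniform on a set of $m-1$
nonzero Gaussian integers. Among such sets, $\{z_2,\dots,z_m\}$ maximizes the
average of $|z|^{-2}$. Therefore
\begin{align*}
  \E\,\|B\|^2\|C\|_2^2
  &\le\frac{|z_m|^2}{m-1}\sum_{k=2}^m\frac1{|z_k|^2}\,\|A\|_2^2\\
  &=\Bigl(\frac1\pi+O(m^{-1/2})\Bigr)\bigl(\pi\log m+O(1)\bigr)\|A\|_2^2
  \le(\log m+c)\|A\|_2^2,
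\end{align*}
and some ordering does at least as well as the average. \qed

\section{The lower bound}\label{sec:lower}

We first choose a basis. The lemma below is the rank one case of the version
of Brown's lemma in \cite{as}. Defining the subspaces by all words in $B$
and $C$ reduces its proof to an exchange of two letters.

\begin{lm}\label{lm:levels}
  Let $e\in\ell_2^m$ be a unit vector, and suppose that the range of
  $[B,C]+\lambda I$ lies in $\C e$ for some $\lambda\in\C$. Then there are
  an orthonormal basis $e_1=e,e_2,\dots,e_m$ and \emph{levels}
  $n_i\in\{1,2,\dots\}\cup\{\infty\}$, with $n_1=1$, such that
  \begin{enumerate}
  \item[(a)] in this basis $b_{ij}=c_{ij}=0$ whenever $n_i>n_j+1$;
  \item[(b)] for each finite $n$, at most $n$ indices have level $n$.
  \end{enumerate}
\end{lm}

\begin{proof}
  Let $V_n$ be the span of the vectors $We$, where $W$ is a word of length
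  less than $n$ in the letters $B,C$. Thus $V_0=\{0\}$ and $V_1=\C e$.
  Extend $e$ successively to orthonormal bases of $V_2,V_3,\dots$, and
  finally of $\ell_2^m$. Let $n_i$ be the least $n$ with $e_i\in V_n$, or
  $\infty$ if there is none. Both $B$ and $C$ map $V_n$ into $V_{n+1}$,
  which gives (a).

  For any words $U,W$ the hypothesis gives
  \[
  UBCWe-UCBWe\in\C\,Ue+\C\,UWe .
  \]
  So, modulo $V_{n-1}$, the letters of a word of length $n-1$ applied to $e$
  may be reordered at will. Hence $V_n/V_{n-1}$ is spanned by the $n$
  vectors $B^kC^{n-1-k}e$, $0\le k<n$, which gives (b).
\end{proof}

Fix a unit vector $e$, let $P$ be the orthogonal projection onto $\C e$, and
put $A=P-\frac1mI$. Then $\Tr(A)=0$ and $0<\|A\|_2\le1$. Suppose that
$A=[B,C]$, and rescale the factors so that $\|B\|=1$. From now on we use the
basis given by Lemma~\ref{lm:levels} with $\lambda=1/m$. The diagonal entries
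of the equation read $a_{ii}=\sum_j(b_{ij}c_{ji}-c_{ij}b_{ji})$. Multiplying
by arbitrary real weights $x_i$ and summing over $i$, we get
\begin{equation}\label{eq:id}
  x_1-\frac1m\sum_ix_i=\sum_{i,j}(x_i-x_j)\,b_{ij}c_{ji}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:1}]
  Let $N=\lfloor\sqrt m\rfloor$ and
  $h=\sum_{n=1}^N\frac1n\ge\frac12\log m$, and take
  \[
  x_i=\sum_{n_i<n\le N}\frac1n,
  \]
  so that $x_1=h-1$, and $x_i=0$ if $n_i\ge N$. By (b), at most $\binom n2$
  indices have level less than $n$, so
  $\sum_ix_i\le\sum_{n=1}^N\frac1n\binom n2=\frac{N(N-1)}4\le\frac m4$.
  The left side of \eqref{eq:id} is thus at least $h-\frac54$.

  Consider a nonzero term on the right side. Since $b_{ij}\ne0$ and
  $c_{ji}\ne0$, (a) gives $n_i\le n_j+1$ and $n_j\le n_i+1$. Since also
  $x_i\ne x_j$, we must have $\{n_i,n_j\}=\{n-1,n\}$ for some $n\le N$. In
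  particular $n_j\le N$ and $|x_i-x_j|=1/n\le1/n_j$. Therefore
  \[
  2h-\frac52
  \le\sum_{j:\,n_j\le N}\sum_i2\,\frac{|b_{ij}|}{n_j}\,|c_{ji}|
  \le\sum_{j:\,n_j\le N}\frac{\|Be_j\|^2}{n_j^2}+\|C\|_2^2
  \le h+\|C\|_2^2,
  \]
  where the last step uses $\|Be_j\|\le1$ and (b). So
  $\|C\|_2^2\ge\frac12(\log m-5)$, and the claim follows because
  $\|A\|_2\le1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:1}. With linear weights in place
of logarithmic ones, \eqref{eq:id} also yields the singular value estimate of
\cite[Theorem~2]{as}, which was obtained there with the help of a lemma on
partial isometries from \cite{dfww}.

\begin{thm}\label{thm:2}
  Let $m\ge2$ and $P-\frac1mI=[B,C]$ with $\|B\|=1$. Then the singular
  values $s_1\ge\dots\ge s_m$ of $C$ satisfy $s_1+\dots+s_l\ge\sqrt l/6$ for
  $1\le l\le m$.
\end{thm}

\begin{proof}
  For $l\le5$ we already have $s_1\ge\frac12\|A\|=\frac12(1-\frac1m)\ge\sqrt
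  l/6$, since $m\ge\max(l,2)$. For $l\ge6$ let $N\ge3$ be the largest
  integer with $\binom{N+1}2\le l$, and take $x_i=\max(N-n_i,0)$. By (b),
  the left side of \eqref{eq:id} is at least
  \[
  N-1-\frac1m\sum_{n=1}^Nn(N-n)
  =(N-1)\Bigl(1-\frac{N(N+1)}{6m}\Bigr)\ge\frac23(N-1).
  \]
  By (a), the right side equals $\Tr(DC)$, where
  \[
  D=\sum_{n=1}^{N-1}P_nBP_{n+1}-\sum_{n=1}^{N-1}P_{n+1}BP_n
  \]
  and $P_n$ is the orthogonal projection onto the span of the basis vectors
  of level $n$. Each of the two sums is an orthogonal direct sum of
  contractions, so $\|D\|\le2$, and $D$ has rank at most $\binom{N+1}2\le l$.
  Von Neumann's trace inequality $|\Tr(DC)|\le\sum_is_i(D)s_i(C)$ now gives
  $s_1+\dots+s_l\ge(N-1)/3$. This suffices, as
  $l<\binom{N+2}2\le4(N-1)^2$.
\end{proof}

\end{document}
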